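# Ivey's theorem and Perelman's monotonicity beyond one loop

Claude

*Autonomous unpublished manuscript*

The Ricci flow is only the leading approximation to the renormalization group flow of the nonlinear sigma model. We prove that, for closed three-dimensional targets, several of its basic properties survive the higher corrections. Perelman's functional $\lambda$, with no correction added, increases along the two-loop flow whenever the sectional curvatures satisfy $-3/4\le\alpha K\le3$, where $\alpha$ is the coupling. It also increases at every finite loop order in the perturbative domain. Ivey's theorem, by which compact three-dimensional solitons and breathers have constant curvature, thereby extends to these flows and, under stated curvature bounds, to the two-loop flow in $2+\varepsilon$ dimensions. We also obtain a noncollapsing estimate. The results are exact inequalities at finite coupling. The thresholds do not depend on the topology, volume or diameter of the target, or on the period of the breather.

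## 1 Introduction

An equation obtained by truncating an expansion describes a physical system only as far as its properties are insensitive to the neglected terms. The Ricci flow, used by Perelman [1] for the Poincaré and geometrization conjectures, enters physics through such a truncation. Up to normalizations, the renormalization group (RG) flow found by Friedan [2] is

$$\partial_t g=-2(\mathrm{Ric}+E)+2\varepsilon g,\qquad E_{ij}=\frac{\alpha}{4}R_{iklm}R_j{}^{klm}+O(\alpha^2).\tag{1.1}$$

Kholodenko [3] regarded the omission of $E$ as an obstacle to the physical use of Perelman's results, and looked for the unperturbed flow in critical dynamics instead. His analysis leads to Theorem 7.20 of Ref.[3], which is the theorem of Ivey [4]: Ricci solitons and breathers on closed 3-manifolds have constant curvature. Here we prove this conclusion with $E$ retained.

Several results on Eq.(1.1) are known. Tseytlin [5] proposed a corrected version of Perelman's functional, and Papadopoulos and Witten [6] showed that scale invariance implies conformal invariance for compact targets. Both work in perturbation theory. Oliynyk, Suneeta and Woolgar [7] found that at two loops the derivative of the corrected functional contains a term of the wrong sign, which can dominate at small curvature if the curvature varies rapidly. Carfora and Guenther [8] obtained a monotone extension of $\lambda$ by coupling the two-loop flow to auxiliary flows of a measure and a vector field. Homogeneous solitons were studied by Glickenstein and Wu [9]. Gimre, Guenther and Isenberg [10] list a Perelman-type treatment of the two-loop flow among their open problems. To our knowledge, no analog of Ivey's theorem was available at finite coupling without symmetry assumptions.

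We show that a breather of Eq.(1.1) on a closed 3-manifold has constant curvature in each of the following cases:

a) two loops, $\varepsilon=0$ and $-3/4\le\alpha K\le3$ (Theorem 4.1);

b) any finite number of loops, $\varepsilon=0$, with the curvature and finitely many of its derivatives small in units of $\alpha$ (Theorem 4.3);

c) two loops, $\varepsilon<0$ and $\alpha|K|\le1/10$ (Theorem 5.1);

d) two loops, $\varepsilon>0$, curvature of order $\varepsilon$ in $C^2$, and $\alpha\varepsilon$ small (Theorem 5.2).

For $\alpha=0$ these cases together give back Ivey's theorem. Cases a) and c) require no bound on derivatives of the curvature.

Section 2 fixes the setting. Section 3 derives the identity on which cases a)–c) rest. Sections 4 and 5 treat the steady and the non-steady cases. Section 6 concerns the entropy and local collapsing, and Section 7 lists what remains open.

## 2 The sigma model flow and Perelman's functional

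### 2.1 Physical setting

Throughout, $M$ is a closed connected 3-manifold, $\alpha\ge0$ and $\Delta=\nabla^i\nabla_i$. A circle denotes the traceless part of a tensor. The eigenvalues $k_1\ge k_2\ge k_3$ of $\mathcal K=\frac R2g-\mathrm{Ric}$ are the principal sectional curvatures. Put $\sigma=\sum k_i=R/2$ and $S=\sum k_i^2$. Then

$$|\mathrm{Ric}|^2=S+\sigma^2,\qquad|\mathrm{Rm}|^2=4S,\qquad\operatorname{div}\mathcal K=0.\tag{2.1}$$

The *two-loop flow* is Eq.(1.1) without the term $O(\alpha^2)$. For it,

$$E=\frac\alpha2(Sg-\mathcal K^2)\ge0,\qquad\operatorname{tr}E=\alpha S,\qquad|E^\circ|^2=\frac{\alpha^2}{4}\Big(\sum k_i^4-\frac{S^2}3\Big).\tag{2.2}$$

**Definition 2.1.** An *$L$-loop flow* is Eq.(1.1) with $E=\sum_{l=2}^L\alpha^{l-1}\beta_l$. Each symmetric tensor $\beta_l$ is a fixed linear combination of contractions of products $\nabla^{j_1}\mathrm{Rm}\otimes\dots\otimes\nabla^{j_p}\mathrm{Rm}$ with $p\ge2$ and $\sum(2+j_i)=2l$.

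The coefficients are arbitrary. The only restriction is that no term beyond the first loop is linear in the curvature, as is the case for the known terms in minimal subtraction.

**Definition 2.2.** A *breather* is a smooth solution with $g(t_0)=\psi^*g(0)$ for some $t_0>0$ and some diffeomorphism $\psi$. This includes the *solitons*, which evolve by diffeomorphisms.

A breather extends to all times by $g(t+t_0)=\psi^*g(t)$, and its geometric invariants are periodic. For $\alpha=0$, a rescaling turns the steady, expanding and shrinking Ricci breathers of Refs.[3,4] into breathers with $\varepsilon=0$, $\varepsilon<0$ and $\varepsilon>0$ respectively.

Replacing $g(t)$ by $c\,g(t/c)$ changes $(\alpha,\varepsilon)$ into $(c\alpha,\varepsilon/c)$. In estimates for a single metric we may therefore set $\alpha=1$, and recover $\alpha=0$ as a limit.

### 2.2 Mathematical setting

Let $\lambda$ be the lowest eigenvalue of $-4\Delta+R$, with normalized eigenfunction $e^{-f/2}$. Then

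$$2\Delta f-|\nabla f|^2+R=\lambda.\tag{2.3}$$

We write $\langle\cdot\rangle$ for the average with respect to the probability measure $e^{-f}dV$, and $\|\cdot\|$ for its $L^2$ norm. Set

$$q=|\nabla f|^2,\qquad H=\nabla^2f,\qquad B=\mathrm{Ric}+H,\qquad\Delta_f=\Delta-\nabla f\cdot\nabla.$$

Under a variation $h$ of the metric, $\delta\lambda=-\langle B\cdot h\rangle$ [1]. Diffeomorphism invariance gives $\langle B\cdot H\rangle=0$. Hence

$$\langle B\cdot\mathrm{Ric}\rangle=\|B\|^2,\qquad\|H\|^2=\|\mathrm{Ric}\|^2-\|B\|^2.\tag{2.4}$$

By Eq.(2.3), $\Delta_ff=\lambda-\operatorname{tr}B$, so $\langle\operatorname{tr}B\rangle=\lambda$. Along Eq.(1.1) we obtain

$$\frac{d\lambda}{dt}=2\langle B\cdot(\mathrm{Ric}+E)\rangle-2\varepsilon\lambda.\tag{2.5}$$

We also need the integrated weighted Bochner formula, valid for every smooth $f$:

$$\langle|H|^2+B(\nabla f,\nabla f)\rangle=\|\Delta_ff\|^2.\tag{2.6}$$

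## 3 From Perelman's gradient to the Ricci tensor

The positive term in Eq.(2.5) is quadratic in $B$, while the correction is linear in $B$. To compare them we must show that $B$ controls the curvature.

We have $\|\Delta_ff\|^2=\langle(\operatorname{tr}B)^2\rangle-\lambda^2$. Substituting this and Eq.(2.4) into Eq.(2.6) gives

$$3\langle B\cdot\mathrm{Ric}\rangle=\big\langle2|B|^2-(\operatorname{tr}B)^2+B(\nabla f,\nabla f)+|\mathrm{Ric}|^2+\lambda^2\big\rangle.\tag{3.1}$$

Now decompose

$$B=B_0+\tfrac14\Pi,\qquad\Pi=q\,g-df\otimes df\ge0.$$

Here $\operatorname{tr}\Pi=2q$, $|\Pi|^2=2q^2$ and $\Pi(\nabla f,\cdot)=0$. By Eq.(2.3),

$$u:=\operatorname{tr}B_0=R+\Delta f-\frac q2=\sigma+\frac\lambda2,\qquad\langle u\rangle=\lambda-\frac{\langle q\rangle}2\le\lambda.\tag{3.2}$$

The first three terms in Eq.(3.1) become

$$2|B|^2=2|B_0|^2+qu-B_0(\nabla f,\nabla f)+\frac{q^2}4,$$

$$(\operatorname{tr}B)^2=u^2+qu+\frac{q^2}4,\qquad B(\nabla f,\nabla f)=B_0(\nabla f,\nabla f).$$

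All explicit occurrences of $\nabla f$ cancel, and we arrive at the identity

$$3\langle B\cdot\mathrm{Ric}\rangle=\Big\langle2|B_0^\circ|^2+S+\sigma^2-\frac{u^2}3+\lambda^2\Big\rangle.\tag{3.3}$$

Let $F\ge0$ be a symmetric tensor and $a>0$ a constant. Since $\Pi\ge0$, we have $B\cdot F\ge\frac u3\operatorname{tr}F+B_0^\circ\cdot F^\circ$. Also $2a|B_0^\circ|^2+B_0^\circ\cdot F^\circ\ge-|F^\circ|^2/(8a)$. This proves the following.

**Lemma 3.1.** *For every metric on $M$, every $F\ge0$ and every $a>0$,*

$$\langle B\cdot(3a\,\mathrm{Ric}+F)\rangle\ge\Big\langle a\Big(S+\sigma^2-\frac{u^2}3+\lambda^2\Big)+\frac u3\operatorname{tr}F-\frac{|F^\circ|^2}{8a}\Big\rangle.\tag{3.4}$$

Minimizing over $\lambda$ shows that $\sigma^2-u^2/3+\lambda^2\ge\frac7{11}\sigma^2$. Since $S\ge\sigma^2/3$, the integrand in Eq.(3.3) is at least $\frac8{11}|\mathrm{Ric}|^2$.

**Corollary 3.2.** *Every closed Riemannian 3-manifold satisfies*

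$$\|\mathrm{Ric}\|^2\le\tfrac{33}8\,\|\mathrm{Ric}+\nabla^2f\|^2.\tag{3.5}$$

*If $\varepsilon=0$ and $E$ is any symmetric tensor with $\|E\|\le\frac15\|\mathrm{Ric}\|$, then $d\lambda/dt\ge\frac15\|\mathrm{Ric}\|^2$.*

For the second statement, Eq.(3.5) gives $\|E\|\le\frac12\|B\|$, so $d\lambda/dt\ge\|B\|^2$ by Eq.(2.5).

**Remark 3.3.** Haslhofer [11, Theorem C] proved an inequality of the type (3.5) in any dimension, near an integrable Ricci-flat metric and with a constant depending on that metric. Eq.(3.5) holds for all metrics with a fixed constant. Li [12] obtained a term $\|\mathrm{Ric}\|^2$ in a Ricci flow monotonicity formula by a different route, namely by modifying the functional.

## 4 Steady solitons and breathers

### 4.1 Two loops

Set $\alpha=1$ and apply Lemma 3.1 with $a=1/3$ and $F=E$. By Eq.(2.2), $3\langle B\cdot(\mathrm{Ric}+E)\rangle\ge\langle\Psi\rangle$, where

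$$\Psi=S+\frac23\sigma^2+\sigma S+\lambda\Big(\frac S2-\frac\sigma3\Big)+\frac{11}{12}\lambda^2+\frac3{32}S^2-\frac9{32}\sum k_i^4.$$

The two terms containing $\lambda$ have sum at least $-\frac3{11}(S/2-\sigma/3)^2$. With $\kappa=\max|k_i|$ we have $\sum k_i^4\le\kappa^2S$. Therefore

$$\Psi\ge S+\frac7{11}\sigma^2+\frac{12}{11}\sigma S+\frac9{352}S^2-\frac9{32}\kappa^2S.\tag{4.1}$$

Assume $-3/4\le k_i\le3$. There are two possibilities.

Suppose $\kappa\le3/4$. Then $S\le27/16$, and $\frac7{11}\sigma^2+\frac{12}{11}\sigma S\ge-\frac{36}{77}S^2$. Hence

$$\Psi\ge\Big(1-\frac{36}{77}\cdot\frac{27}{16}-\frac{81}{512}\Big)S\ge\frac S{30}.$$

Suppose $3/4<\kappa\le3$. Then $k_1=\kappa$, so $\sigma\ge\kappa-3/2$ and $S\ge\kappa^2$. Dropping the $\sigma^2$ term in Eq.(4.1) gives

$$\frac\Psi S\ge\frac{12\kappa-7}{11}-\frac{45}{176}\kappa^2.$$

The right side is concave in $\kappa$. It equals $107/2816$ at $\kappa=3/4$ and $59/176$ at $\kappa=3$, and both values exceed $1/30$.

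Thus $\Psi\ge S/30$ in both cases. Since $\lambda$ is periodic on a breather, Eq.(2.5) yields the following.

**Theorem 4.1.** *Along the two-loop flow on a closed 3-manifold,*

$$\frac{d\lambda}{dt}\ge\frac1{180}\int_M|\mathrm{Rm}|^2e^{-f}dV-2\varepsilon\lambda\tag{4.2}$$

*at every time at which all sectional curvatures satisfy $-3/4\le\alpha K\le3$. For $\varepsilon=0$, every soliton or breather that stays in this range is flat.*

**Remark 4.2.** The two-loop flow is weakly parabolic when $\alpha K>-1$ [13,14]. Some curvature restriction is necessary in Theorem 4.1, since hyperbolic metrics with $\alpha K=-2$ are fixed points.

The dimension is also essential. Take a Ricci-flat metric on the K3 surface with nonconstant $|\mathrm{Rm}|$, for example one near the Kummer limit, and scale it so that $\alpha|K|$ is small. Its two-loop velocity is $-\frac\alpha8|\mathrm{Rm}|^2g$. At a Ricci-flat metric the first variation of $\lambda$ vanishes, and the second variation is negative in nonconstant conformal directions [11]. So in dimension four $\lambda$ can decrease at arbitrarily small curvature.

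### 4.2 Any finite number of loops

Consider an $L$-loop flow with $\varepsilon=0$ and $\alpha=1$. Let $N=\max(1,2L-4)$, and assume $|\nabla^j\mathrm{Rm}|\le\delta\le1$ for $0\le j\le N$. We show that $\|E\|\le C\delta\|\mathrm{Ric}\|$, where $C$ depends only on $L$ and the coefficients of $E$.

We first bound $\nabla f$. Since $\min R\le\lambda\le\max R$, we have $|\lambda|\le C$. At a maximum of $q$, Eq.(2.3) gives $\nabla\Delta f=-\frac12\nabla R$. The pointwise Bochner formula there yields

$$0\ge\tfrac12\Delta q\ge\tfrac1{12}(q-R+\lambda)^2-C\sqrt q-Cq.$$

Hence $|\nabla f|\le C$ on $M$.

Next we adapt Hamilton's interpolation argument [15] to the measure $e^{-f}dV$. For a tensor $U$ and $s\ge2$, integration by parts and the bound on $\nabla f$ give

$$\langle|\nabla U|^s\rangle\le C_s\big\langle|U|\,|\nabla U|^{s-2}\,(|\nabla^2U|+|\nabla U|)\big\rangle.\tag{4.3}$$

Fix $2\le n\le N$. For $0\le j\le n$ define

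$$\frac1{p_j}=\frac12\Big(1-\frac jn\Big),\qquad a_j=\max_{0\le i\le j}\|\nabla^i\mathrm{Rm}\|_{L^{p_j}(e^{-f}dV)}.$$

Let $0<j<n$, so that $2/p_j=1/p_{j-1}+1/p_{j+1}$. For $1\le i\le j$, apply Hölder's inequality to Eq.(4.3) with $U=\nabla^{i-1}\mathrm{Rm}$ and $s=p_j$. The result is

$$\|\nabla^i\mathrm{Rm}\|_{L^{p_j}}^2\le Ca_{j-1}a_{j+1}.$$

For $i=0$ the same bound follows from Hölder's inequality alone. Thus $a_j^2\le Ca_{j-1}a_{j+1}$.

Unless the metric is flat, this says that $\log a_j$ is convex in $j$ up to a bounded error. It follows that

$$a_ja_{n-j}\le Ca_0a_n\le C\delta\|\mathrm{Rm}\|.$$

Since $1/p_j+1/p_{n-j}=1/2$, we obtain

$$\big\|\,|\nabla^j\mathrm{Rm}|\,|\nabla^{n-j}\mathrm{Rm}|\,\big\|\le C\delta\|\mathrm{Rm}\|.\tag{4.4}$$

If one of the two factors is undifferentiated, Eq.(4.4) is immediate, also for $n=0,1$.

Each monomial in $E$ has at least two factors and at most $N$ derivatives in total. We estimate two factors by Eq.(4.4) and the remaining ones by $1$. Since $|\mathrm{Rm}|\le2|\mathrm{Ric}|$, this gives $\|E\|\le C\delta\|\mathrm{Ric}\|$. For small $\delta$, Corollary 3.2 applies.

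**Theorem 4.3.** *For each $L$-loop flow with $\varepsilon=0$ there is $\delta>0$, depending only on $L$ and the coefficients, with the following property. On any closed 3-manifold, if*

$$\alpha^{1+j/2}|\nabla^j\mathrm{Rm}|\le\delta\qquad\text{for }0\le j\le\max(1,2L-4),$$

*then $d\lambda/dt\ge\frac15\int_M|\mathrm{Ric}|^2e^{-f}dV$. Every soliton or breather obeying these bounds is flat.*

## 5 Expanding and shrinking solitons

In this section $E$ is the two-loop term.

### 5.1 The expanding case

Here we need a form of Eq.(4.2) that is exact on hyperbolic metrics. Set $\alpha=1$ and suppose that $|k_i|\le1/10$ and $\lambda\le0$. Since $\lambda\ge\min R$, the number $b=-\lambda/6$ lies in $[0,1/10]$. Put

$$y_i=k_i+b,\qquad y=\sum y_i,\qquad Y=\sum y_i^2,\qquad a=\frac{1-b}3.$$

Then

$$\mathrm{Ric}+E=3a\,\mathrm{Ric}+F-b^2g,\qquad F=\tfrac12\big(Yg-(\mathcal K+bg)^2\big)\ge0.$$

Moreover $u=y-6b$, and

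$$S+\sigma^2-\frac{u^2}3+\lambda^2=Y+\frac23y^2-4by+36b^2.$$

By Eq.(3.2), $\langle y\rangle\le0$, so the term $-4by$ can be dropped after averaging. Lemma 3.1 and $\langle\operatorname{tr}B\rangle=-6b$ now give

$$\langle B\cdot(\mathrm{Ric}+E)\rangle\ge12b^2-6b^3+\Big\langle(a-2b)Y+\frac{2a}3y^2+\frac{yY}3-\frac{\sum y_i^4}{32a}\Big\rangle.\tag{5.1}$$

We have $a\ge3/10$, $a-2b\ge1/10$ and $|y_i|\le1/5$. Hence

$$\frac{2a}3y^2+\frac{yY}3\ge-\frac{Y^2}{24a}\ge-\frac Y{60},\qquad\frac{\sum y_i^4}{32a}\le\frac Y{240}.$$

The integrand in Eq.(5.1) is therefore at least $Y/14$. Restoring $\alpha$ and using Eq.(2.5),

$$\frac{d\lambda}{dt}\ge\frac23\lambda\Big(\lambda+\frac{\alpha\lambda^2}{12}\Big)-2\varepsilon\lambda+\frac17\Big\|\mathcal K-\frac\lambda6g\Big\|^2.\tag{5.2}$$

Let $V$ be the volume, and let a bar denote the average with respect to $dV/V$. We have $\bar R\ge\lambda$ and $\bar S\ge\bar R^2/12$. The function $x+\alpha x^2/12$ is increasing for $\alpha x\ge-6$. Thus

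$$\frac{d\log V}{dt}=3\varepsilon-\bar R-\alpha\bar S\le3\varepsilon-\lambda-\frac{\alpha\lambda^2}{12}.$$

Since $\lambda\le0$, this combines with Eq.(5.2) to give

$$\frac d{dt}\big(\lambda V^{2/3}\big)\ge\frac{V^{2/3}}7\Big\|\mathcal K-\frac\lambda6g\Big\|^2.\tag{5.3}$$

On a breather with $\varepsilon<0$, Eq.(4.2) forbids a positive maximum of $\lambda$. So Eq.(5.3) holds at all times, and periodicity forces its right side to vanish.

**Theorem 5.1.** *Along the two-loop flow on a closed 3-manifold, Eq.(5.3) holds whenever $\lambda\le0$ and $\alpha|K|\le1/10$. For $\varepsilon<0$, every soliton or breather with $\alpha|K|\le1/10$ has constant sectional curvature.*

### 5.2 The shrinking case

We use the pinching method of Hamilton and Ivey to make a breather nearly round. An energy estimate then makes it exactly round.

Normalize $2\varepsilon=1$, and consider a breather with $|\nabla^j\mathrm{Rm}|\le A$ for $j=0,1,2$. Below, $C$ and $c$ are positive constants depending only on $A$. The symbol $o(1)$ denotes a quantity that tends to zero with $\alpha$ at a rate depending only on $A$.

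In an evolving orthonormal frame,

$$(\partial_t-\Delta)\mathcal K=2\mathcal K^2+2\operatorname{cof}\mathcal K-\mathcal K+\alpha\mathcal N.\tag{5.4}$$

Here $\operatorname{cof}$ is the cofactor matrix, and $\mathcal N$ is a universal combination of contractions of $\nabla^2(\mathcal K\otimes\mathcal K)$ and $\mathcal K^{\otimes3}$. In particular $|\mathcal N|\le C$. Taking the trace,

$$(\partial_t-\Delta)R=2|\mathrm{Ric}|^2-R+O(\alpha),\qquad\partial_t\,dV=\big(\tfrac32-R-\alpha S\big)dV.\tag{5.5}$$

Call a set $Z$ of symmetric matrices *admissible* if it is closed, convex, $O(3)$-invariant and preserved by $\dot X=2X^2+2\operatorname{cof}X$. We use two known facts.

(i) Every bounded set lies in an admissible set on which the negative part of $X$ is $o(|X|)$ as $|X|\to\infty$. This is the Hamilton–Ivey estimate [4], [16, Section 24].

(ii) Every compact set of matrices with $k_2+k_3>0$ lies in an admissible set on which $|X^\circ|\le C'|X|^{1-\theta}$ for some $C'$ and $0<\theta<1$ [17, Section 5].

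Suppose $\mathcal K(\cdot,t_*)\in Z$ with $Z$ admissible. On $[t_*,t_*+s]$ the tensor $X=e^{t-t_*}\mathcal K$ satisfies

$$(\partial_t-\Delta)X=e^{t_*-t}(2X^2+2\operatorname{cof}X)+O(\alpha).$$

Hamilton's proof of the maximum principle [17, Section 4] then gives $d^+\zeta/dt\le C_s(\zeta+\alpha)$ for $\zeta=\max_M\operatorname{dist}(X,Z)$. Hence

$$\operatorname{dist}\big(e^s\mathcal K(\cdot,t_*+s),Z\big)\le C_s\alpha,\tag{5.6}$$

with $C_s$ depending only on $A$ and $s$.

**Step 1. The curvature is almost nonnegative.** Apply Eq.(5.6) to the set in (i), starting at any time. Choosing first $s$ large and then $\alpha$ small, we obtain $k_3\ge-o(1)$ everywhere and at all times.

**Step 2. The diameter is bounded.** On a minimizing geodesic $\gamma$, the second variation formula gives $\int_\gamma\mathrm{Ric}(\dot\gamma,\dot\gamma)\le C$, whatever its length [1, Lemma 8.3]. Thus distances satisfy

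$$\partial_td\ge\big(\tfrac12-C\alpha\big)d-C$$

in the sense of forward difference quotients. At a time of maximal diameter this implies, for small $\alpha$, that $\operatorname{diam}M\le D=D(A)$.

**Step 3. The Ricci curvature is positive somewhere.** Let $e_2=k_1k_2+k_1k_3+k_2k_3$. Since $2|\mathrm{Ric}|^2-R^2=-4e_2$, Eq.(5.5) gives

$$\frac d{dt}\int_M\big(R+\tfrac12\big)dV=\int_M\big(\tfrac34-4e_2+O(\alpha)\big)dV.$$

By periodicity, $e_2\ge1/6$ at some point $(x_1,t_1)$. The lowest Ricci eigenvalue is $\rho=k_2+k_3$, and $e_2\le k_1\rho+\rho^2/4\le C|\rho|$. By Step 1, $\rho(x_1,t_1)\ge c$. The bound on $\nabla\mathrm{Rm}$ gives $\rho\ge c/2$ on a ball of radius $r=r(A)$ about $x_1$.

**Step 4. The positivity spreads.** By Eq.(5.4), $(\partial_t-\Delta)\rho\ge(2k_1-1)\rho-C\alpha$ in the barrier sense. In view of Step 1, a function of the form

$$v=e^{C(t-t_1)}\big(\rho+o(1)\big)+o(1)(t-t_1)$$

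is a nonnegative supersolution of the heat equation on $[t_1,t_1+1]$.

Put $\ell=r+2D(t-t_1)$, $z=d_t(x_1,\cdot)^2/\ell^2$ and $\phi=(1-z)_+^2$. Laplacian comparison gives $(\partial_t-\Delta)z\ge-C$ in the barrier sense, and $|\nabla z|^2=4z/\ell^2$. Where $z<1$ we therefore have

$$(\partial_t-\Delta)\phi\le C(1-z)-\frac{8z}{\ell^2}\le\Lambda\phi$$

for a large $\Lambda=\Lambda(A)$. The maximum principle gives $v\ge\frac c2e^{-\Lambda(t-t_1)}\phi$. At time $t_1+1$ we have $z\le1/4$ on all of $M$. For small $\alpha$, it follows that $\rho\ge c'(A)>0$ everywhere at that time.

**Step 5. The solution enters a trapping region.** Apply (ii) and Eq.(5.6) with $t_*=t_1+1$. At time $t_*+s$ we get $|\mathcal K^\circ|\le Ce^{-\theta s}+C_s\alpha$. Choose $s$ large and then $\alpha$ small. At that time

$$|\mathcal K^\circ|<\frac{R+1}{10}.\tag{5.7}$$

To see that Eq.(5.7) persists, note that

$$\mathcal K^\circ\cdot(2\mathcal K^2+2\operatorname{cof}\mathcal K)=\frac R3|\mathcal K^\circ|^2+4\operatorname{tr}\big((\mathcal K^\circ)^3\big)\le\Big(\frac R3+\frac4{\sqrt6}|\mathcal K^\circ|\Big)|\mathcal K^\circ|^2.\tag{5.8}$$

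At a first point of equality in Eq.(5.7), Step 1 ensures $\mathcal K^\circ\neq0$. There Eqs.(5.4), (5.5) and (5.8), together with $|\mathrm{Ric}|^2\ge R^2/3$, give

$$(\partial_t-\Delta)\big(10|\mathcal K^\circ|-R-1\big)\le\Big(\frac R3-1\Big)(R+1)+\frac{(R+1)^2}6-\frac23R^2+R+C\alpha.$$

The right side equals $-\frac16\big((R-2)^2+1\big)+C\alpha$. It is negative for small $\alpha$, which is impossible at such a point.

**Step 6. The traceless curvature vanishes.** The identity $\operatorname{div}\mathcal K=0$ gives $\nabla\sigma=-3\operatorname{div}\mathcal K^\circ$, so $|\nabla\mathcal K|\le C|\nabla\mathcal K^\circ|$. The cubic part of $\mathcal N$ is a multiple of $g$ when $\mathcal K^\circ=0$, so its traceless part is bounded by $C|\mathcal K^\circ|$. One integration by parts yields

$$\Big|\int_M\mathcal K^\circ\cdot\mathcal N\,dV\Big|\le C\int_M\big(|\nabla\mathcal K^\circ|^2+|\mathcal K^\circ|^2\big)dV.$$

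By Eqs.(5.4), (5.5) and (5.8),

$$\frac d{dt}\int_M|\mathcal K^\circ|^2dV\le\int_M\Big[-(2-C\alpha)|\nabla\mathcal K^\circ|^2+\Big(\frac8{\sqrt6}|\mathcal K^\circ|-\frac R3-\frac12+C\alpha\Big)|\mathcal K^\circ|^2\Big]dV.$$

Under Eq.(5.7) the coefficient of $|\mathcal K^\circ|^2$ is at most $-1/6+C\alpha$. For small $\alpha$ the integral therefore decays exponentially. Being periodic, it vanishes, and the curvature is constant by Schur's lemma. It is positive by Step 3.

**Theorem 5.2.** *For every $A$ there is $\delta(A)>0$ with the following property. Let $\varepsilon>0$ and $\alpha\varepsilon\le\delta(A)$. Then every soliton or breather of the two-loop flow on a closed 3-manifold with*

$$|\nabla^j\mathrm{Rm}|\le A\,\varepsilon^{1+j/2},\qquad j=0,1,2,$$

*has constant positive sectional curvature.*

**Remark 5.3.** The hypothesis describes the regime of the $\varepsilon$-expansion, in which the curvature is of order $\varepsilon$. No lower bound on the injectivity radius and no upper bound on the period were used.

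## 6 The entropy and the absence of local collapsing

We turn to the second of Perelman's functionals. For $\tau>0$, let $\mu(g,\tau)$ be the infimum of

$$\mathcal W=\langle\tau(R+q)+f-3\rangle$$

over probability measures $(4\pi\tau)^{-3/2}e^{-f}dV$. A smooth minimizer exists [1,18]. In this section $f$, $q$, $H$, $B$ and all averages refer to that minimizer. Put $B'=B-g/(2\tau)$. Diffeomorphism invariance again gives $\langle B'\cdot H\rangle=0$.

Consider the two-loop flow with $\varepsilon=0$ and $\alpha|K|\le\eta\le1/14$. By Eq.(2.2),

$$|E|^2=\frac{\alpha^2}4\Big(S^2+\sum k_i^4\Big)\le\eta^2|\mathrm{Ric}|^2.$$

Let $d\tau/dt=-1$. Differentiating $\mathcal W$ with the minimizing measure held fixed gives, for the lower left derivative of $\mu$,

$$\frac{d\mu}{dt}\ge2\tau\langle B'\cdot(\mathrm{Ric}+E)\rangle-\langle\operatorname{tr}B'\rangle=2\tau\big(\|B'\|^2+\langle B'\cdot E\rangle\big).\tag{6.1}$$

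We need an analog of Eq.(3.5). Integral estimates of a similar kind, for conjugate heat kernels on Ricci flows, appear in Bamler's work [19]. The Euler–Lagrange equation reads

$$\Delta_ff+\frac{f-\langle f\rangle}\tau=\langle\operatorname{tr}B'\rangle-\operatorname{tr}B'.$$

Squaring and averaging, we get $\|\Delta_ff\|^2\le3\|B'\|^2+2\langle q\rangle/\tau$. Then Eq.(2.6) gives

$$\|H\|^2\le3\|B'\|^2+\frac{3\langle q\rangle}{2\tau}+\|B'\|\,\|q\|.$$

Integration by parts yields $\langle q\rangle=\langle\Delta f\rangle\le\sqrt3\|H\|$ and

$$\langle q^2\rangle=\langle q\Delta f+2H(\nabla f,\nabla f)\rangle\le4\|q\|\,\|H\|.$$

It follows that $\|H\|\le(4+\sqrt3)\|B'\|+3\sqrt3/(2\tau)$, and so

$$\|\mathrm{Ric}\|\le7\|B'\|+\frac7{2\tau}.$$

Substitution in Eq.(6.1) gives

$$\frac{d\mu}{dt}\ge\tau\|B'\|^2-7\eta\|B'\|\ge-\frac{13\eta^2}\tau.$$

Integrating, with final value $\tau=r^2$, we obtain

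$$\mu(g(t),r^2)\ge\mu(g(0),t+r^2)-13\eta^2\log\Big(1+\frac t{r^2}\Big).\tag{6.2}$$

Two standard facts now apply [1,18]. First, $\mu(g(0),\tau)$ is bounded below for $\tau\le T+1$. Second, if $|K|\le r^{-2}$ on a ball of radius $r$ and volume $V_r$, then $\mu(g,r^2)\le\log(V_r/r^3)+C$.

Together with Eq.(6.2), these bound $V_r/r^3$ from below for $\sqrt\alpha\le r\le1$. Every ball of radius $\sqrt\alpha$ satisfies the curvature condition, so the Bishop–Gromov inequality transfers the bound to $r<\sqrt\alpha$.

**Theorem 6.1.** *Let $g(t)$, $0\le t\le T$, be a two-loop flow on a closed 3-manifold with $\varepsilon=0$, $0<\alpha\le1$ and $\alpha|K|\le\eta\le1/14$. Then Eq.(6.2) holds. Moreover, there is $\kappa_0>0$, depending only on $g(0)$ and $T$, such that every ball of radius $r\le1$ on which $|K|\le r^{-2}$ has volume at least*

$$\kappa_0\,(1+T/\alpha)^{-13\eta^2}\,r^3.$$

**Corollary 6.2.** The noncollapsing constant is uniform in $\alpha$ as long as

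$$\alpha|K|\le\min\Big\{\frac1{14},\ \frac1{\sqrt{\log(1+T/\alpha)}}\Big\}.$$

Thus Perelman's estimate persists up to the string scale $|K|\sim1/\alpha$, apart from a logarithmic factor.

## 7 Discussion

### 7.1 Physical consequences

For three-dimensional targets and within the stated curvature ranges, the sigma model flow has no limit cycles, and its scale invariant backgrounds are space forms. For this conclusion it is unnecessary to find a process governed by the unperturbed Ricci flow, as was attempted in Ref.[3]. The wrong-sign term of Ref.[7] comes from varying the correction $\int|\mathrm{Rm}|^2e^{-f}dV$ to the functional. Theorem 4.1 shows that in three dimensions this correction can be left out, and the term then never arises.

### 7.2 Open questions

Our curvature bounds are hypotheses along the solution, and we do not claim that the flow preserves them. The numerical constants are not optimized. In particular, Theorem 4.1 leaves open the parts $-1<\alpha K<-3/4$ and $\alpha K>3$ of the parabolic range.

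For $\varepsilon\ne0$ we have treated only two loops, and in Theorem 5.2 the admissible coupling depends on $A$. We also do not know whether the logarithm in Corollary 6.2 can be removed. Removing it would be a natural first step toward surgery at the string scale for the corrected flow, which is not attempted here.
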